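\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\Ho}{\mathcal H^1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ex}{\mathrm e}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cos}{Cos}
\DeclareMathOperator{\Sin}{Sin}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}

\title{Sharp Error Bounds and the Time of Validity of the Two-Scale Approximation for Peridynamic Composites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The accuracy of the two-scale approximation of Alali and Lipton for a peridynamic composite of period $\e$ is determined. On bounded time intervals the approximation converges in $L^p$ for every $1\le p<\infty$, and in general not for $p=\infty$. For a Lipschitz body and data that are H\"older continuous of order $s$ in the slow variable, the sharp rate is $\e^{\min\{s,1/p\}}$. The main result concerns long times. The $L^2$ error is shown to be at most $C\e^{1/2}(1+t)$ for $t\le\e^{-1/2}$, with no regularity assumed of the microstructure. A fixed medium and fixed data are constructed for which this bound is attained at all times between a constant and a multiple of $\e^{-1/2}$. The approximation is also shown to break down on the time scale $\e^{-1/2}$ in fiber reinforced composites of small contrast.
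\end{abstract}

\section{Introduction}

In Silling's peridynamic theory \cite{Silling} the internal force in a solid is an integral of pairwise forces over a neighborhood of finite size. Alali and Lipton \cite{AL} used this theory to model composites. In their model a fixed long range force is combined with a density and a short range force that oscillate with period $\e$. By two-scale convergence \cite{Nguetseng,Allaire} they derived a limit equation for a field $u(x,y,t)$ and compared its solution with the true displacement $u^\e$. Their main theorem \cite[Section 3.3]{AL} states that the error
\[
e^\e(x,t)=u^\e(x,t)-u(x,x/\e,t)
\]
tends to zero in $L^p$ at each fixed time when $3/2<p<\infty$. The range $1\le p\le\infty$ is announced in their introduction.

The method was extended to state-based models by Du, Lipton and Mengesha \cite{DLM} and to equilibrium problems by Mengesha and Du \cite{MD}. A stronger scaling of the short range force leads to local limit equations, see \cite{PZ,SM}. Two-scale limits of high contrast convolution operators, with resolvent estimates in the whole space, are obtained in \cite{CPV}. The time over which homogenization remains accurate has been studied closely for the classical wave equation \cite{DLS,ALR,DGR}. We know of no corresponding result, and no sharp rate, for the model of \cite{AL}.

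In this paper both questions are answered. In Section \ref{sec:fixed} we prove convergence for all $1\le p<\infty$ and disprove it for $p=\infty$. For H\"older data the error consists of an interior part of order $\e^s$ and a boundary layer of width $\e$ and norm $\e^{1/p}$. Neither order can be improved. To our recollection, bounds of order $\e^s$ for H\"older data of special form go back to the preprint \cite{AL09}, and we claim no novelty for that term.

The main theorem is proved in Section \ref{sec:long}. For a Lipschitz body and data that are Lipschitz in $x$ it gives
\begin{equation}\label{main}
\|e^\e(t)\|_{L^2}\le C\e^{1/2}(1+t),\qquad 0\le t\le\e^{-1/2}.
\end{equation}
A locally averaged form of the approximation converges for $t=o(\e^{-1/2})$ for all square integrable data. The difficulty in \eqref{main} lies at the boundary. There the residual involves the trace of $u$, which conservation of energy does not control. We remove the trace by averaging $u$ over balls whose radius \emph{increases} toward the boundary, from $\e^{1/2}$ to order one. This yields an operator that intertwines the exact and two-scale dynamics up to $O(\e^{1/2})$ in operator norm.

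In Section \ref{sec:sharp} we show that \eqref{main} is optimal jointly in $\e$ and $t$. We also show that for two-phase fiber composites of the kind considered in \cite{AL} the approximation can fail in every $L^p$ at times of order $\e^{-1/2}$. Thus $\e^{-1/2}$ is the exact time scale of validity for $1\le p\le2$. Optimality here refers to the class of all media, and a particular medium may do better. For $p>2$ we show only that this time scale cannot be exceeded. Consequences for the homogenized deformation are given in Section \ref{sec:hom}.

\subsection{The Heterogeneous Medium and Its Two-Scale Limit}

Let $\Omega\subset\R^3$ be bounded, open and connected. Except in Theorem \ref{thm:fixed}(a) and the statements leading to it, its boundary is assumed to be Lipschitz. Let $Y$ be the unit cube centered at the origin, $H_r(x)$ the ball of radius $r$ about $x$, and $0<\e\le1$. Functions of $y$ are $Y$-periodic, and $\av w=\int_Yw\,dy$. Fields given on $\Omega$ are extended by zero.

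The density $\rho(y)$ is measurable and lies between two positive constants. We write $\rho_\e(x)=\rho(x/\e)$. The bond strength $\alpha(y,\hat y)$ is measurable, bounded, nonnegative and symmetric, with $\alpha(y+n,\hat y+n)=\alpha(y,\hat y)$ for $n\in\mathbb Z^3$. The two-phase media of \cite{AL} are a special case. For positive constants $\lambda,\gamma,\delta$ put
\[
j(\xi)=\lambda\frac{\xi\otimes\xi}{|\xi|^3}1_{|\xi|<\gamma},\qquad
k(y,z)=\alpha(y,y+z)\frac{z\otimes z}{|z|^3}1_{|z|<\delta},
\]
and define
\begin{align*}
Jv(x)&=\int_\Omega j(x-x')v(x')\,dx',\qquad K(x)=\int_\Omega j(x-x')\,dx',\qquad K_L=J-K,\\
K^\e_Sv(x)&=\int 1_\Omega(x+\e z)\,k(x/\e,z)\big(v(x+\e z)-v(x)\big)\,dz,\\
B_Sw(x,y)&=\int k(y,z)\big(w(x,y+z)-w(x,y)\big)\,dz.
\end{align*}
Set $L^\e=K_L+K_S^\e$ and $Bw=J\av w-Kw+B_Sw$. The equation of motion and the two-scale equation of \cite{AL} are
\begin{align}
\rho_\e\ddot u^\e&=L^\e u^\e+E_\e b,& u^\e(0)&=E_\e u_0,&\dot u^\e(0)&=E_\e v_0,\label{exact}\\
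\rho\,\ddot u&=Bu+b,& u(0)&=u_0,&\dot u(0)&=v_0,\label{two}
\end{align}
where $E_\e w(x)=w(x,x/\e)$. Thus $e^\e=u^\e-E_\e u$.

The data in \cite{AL} belong to $X^p=L^p_{\rm per}(Y;C(\overline\Omega)^3)$. For $0<s\le1$ let $X^{p,s}$ be the space of $w\in X^p$ with
\[
\|w\|_{p,s}=\big\|\,\|w(\cdot,y)\|_{C^{0,s}(\overline\Omega)}\big\|_{L^p(Y)}<\infty,
\]
and let $\Ho=L^2(Y;H^1(\Omega)^3)$. We say that the data belong to a space $Z$ if $u_0,v_0\in Z$ and $b$ is continuous in time with values in $Z$. We then write
\[
N_Z(t)=\|u_0\|_Z+\|v_0\|_Z+\int_0^t\|b(\tau)\|_Z\,d\tau .
\]
Lebesgue norms are denoted by $\|\cdot\|_p$, and $(f,g)=\int f\cdot\bar g$. Complex data are allowed for convenience. A lower bound for them holds, up to a factor two, for the real or the imaginary part. The positive constants $c,C$ never depend on $\e$ or $t$, while $C_T$ may depend on a final time $T$.

\section{The Two Evolutions: Uniform Bounds and Rigid Motions}

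The kernel $j$ lies in $L^1\cap L^2$. Its gradient is $O(|\xi|^{-2})$ inside $H_\gamma(0)$ and its jump across the sphere is bounded. Hence
\begin{equation}\label{BV}
\|j(\cdot+h)-j\|_1\le C|h|.
\end{equation}
It follows that $J$ is compact on $L^2(\Omega)^3$, maps $L^2$ into $H^1\cap L^\infty$, and maps bounded functions to Lipschitz functions. The matrix $K(x)$ is Lipschitz and is positive definite at each point of $\overline\Omega$. So $cI\le K(x)\le\kappa I$ there, where $\int j=\kappa I$. We also write
\begin{equation}\label{G}
B_Sw=Gw-a(y)w,\qquad a(y)=\int k(y,z)\,dz\ge0,\qquad |Gw(x,y)|\le C\|w(x,\cdot)\|_{L^2(Y)} .
\end{equation}
The last bound holds because $|z|^{-1}$ is locally square integrable.

Let $A^\e=\rho_\e^{-1}L^\e$, $\A=\rho^{-1}B$ and $\mathcal M=\rho^{-1}(B_S-K)$. By Minkowski's inequality $A^\e$ is bounded on $L^p(\Omega)^3$ uniformly in $\e$, for $1\le p\le\infty$. Likewise $\A$ is bounded on $L^p(\Omega\times Y)^3$, $X^p$, $X^{p,s}$ and $\Ho$. For a bounded operator $A$, the solution of $\ddot w=Aw+f$ is
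\begin{equation}\label{duh}
w(t)=\Cos_A(t)w(0)+\Sin_A(t)\dot w(0)+\int_0^t\Sin_A(t-\tau)f(\tau)\,d\tau,
\end{equation}
where $\Cos_A(t)=\sum_n t^{2n}A^n/(2n)!$ and $\Sin_A(t)=\sum_n t^{2n+1}A^n/(2n+1)!$. As in \cite{AL}, this makes both problems well posed, with bounds $C_T$ on $[0,T]$.

In $L^2$ much more is true. Let $\N$ be the space of infinitesimal rigid motions $x\mapsto c_1+c_2\times x$.

\begin{propo}\label{prop:gap}
The operators $A^\e$, $\A$ and $\mathcal M$ are self-adjoint in $L^2$ with the weights $\rho_\e$, $\rho$ and $\rho$. The spectrum of $\mathcal M$ lies in $[-C,-c]$. The operators $A^\e$ and $\A$ have kernel $\N$, and the rest of their spectra lies in $[-C,-c]$. If $A$ is any of the three and $\Pi_A$ is the orthogonal projection onto its kernel, then
\begin{equation}\label{stable}
\|\Cos_A(t)\|+\|\Sin_A(t)-t\Pi_A\|\le C\qquad(t\ge0).
\end{equation}
\end{propo}

\begin{proof}
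Symmetrization gives
\[
-(K_Lv,v)=\frac\lambda2\iint_{x,x'\in\Omega,\ |x-x'|<\gamma}\frac{|(v(x')-v(x))\cdot(x'-x)|^2}{|x'-x|^3}\,dx\,dx' .
\]
In the same way $K_S^\e$ and $B_S$ are symmetric and nonpositive. All three vanish on $\N$. If $K_Lv=0$, then $v=K^{-1}Jv$ is bounded and hence Lipschitz. The formula shows that its symmetric gradient vanishes, so $v\in\N$. Since $K\ge cI$ and $J$ is compact, zero is isolated in the spectrum of $K_L$. Therefore
\begin{align*}
-(L^\e v,v)&\ge-(K_Lv,v)\ge c\dist(v,\N)^2,\\
-(Bw,w)&\ge-(K_L\av w,\av w)+\big(K(w-\av w),w-\av w\big)\ge c\dist(w,\N)^2 .
\end{align*}
Also $K-B_S\ge c$. The spectral theorem gives \eqref{stable}.
\end{proof}

We close this section with standard facts about a Lipschitz domain. Put
\[
d(x)=\dist(x,\R^3\setminus\Omega),\quad \Gamma_h=\{x\in\R^3:\dist(x,\partial\Omega)<h\},\quad \ell=\delta+1,\quad\Gamma=\Gamma_{\ell\e}.
\]
\begin{enumerate}
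\item[(L1)] $|\Gamma_h\cap H_r(x)|\le Chr^2$ for all $x,h,r$, and $|\Omega\cap\Gamma_h|\ge ch$ for $h\le1$.
\item[(L2)] For $x\in\overline\Omega$ and $r\le1$ the set $\Omega\cap H_r(x)$ contains a ball of radius $cr$. For $x\in\partial\Omega$ so does $H_r(x)\setminus\Omega$.
\item[(L3)] $\|f\|_{L^2(\Omega\cap\Gamma_h)}\le Ch^{1/2}\|f\|_{H^1(\Omega)}$.
\item[(L4)] There is $\Lambda_0$ such that, for $f\in H^1(\Omega)$, $r\le1$ and every Lebesgue point $x\in\Omega$,
\[
r^{-3}\int_{\Omega\cap H_r(x)}|f(x')-f(x)|\,dx'\le C\int_{\Omega\cap H_{\Lambda_0r}(x)}\frac{|\nabla f(x')|}{|x-x'|^2}\,dx'.
\]
\end{enumerate}
The last is obtained by summing Poincar\'e's inequality over the radii $2^{-n}r$.

\section{Accuracy of the Two-Scale Approximation}

\subsection{Rescaling and Local Averaging}

Covering a set by period cells shows that, for periodic $\phi$,
\begin{equation}\label{cells}
\|\phi(\cdot/\e)\|_{L^p(\Omega)}\le C\|\phi\|_{L^p(Y)},\qquad
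\|\phi(\cdot/\e)\|_{L^p(\Omega\cap\Gamma)}\le C\e^{1/p}\|\phi\|_{L^p(Y)}.
\end{equation}
The first bound holds for any bounded domain. For such a domain and $p<\infty$ the second norm still tends to zero, since $|\Omega\cap\Gamma|\to0$ and bounded functions are dense in $L^p(Y)$.

The rescaling $E_\e$ is not defined on $L^p(\Omega\times Y)$. As is customary in operator estimates for homogenization \cite{ZP}, we also use its Steklov average
\[
S_\e w(x)=\int_Yw(x+\e\zeta,x/\e)\,d\zeta,\qquad x\in\R^3 .
\]
Put $w_\zeta(x)=w(x,x/\e-\zeta)$. The function $(x,\zeta)\mapsto w_\zeta(x)$ has the same $L^p$ norm as $w$, and
\begin{equation}\label{shift}
S_\e w=\int_Yw_\zeta(\cdot+\e\zeta)\,d\zeta,\qquad \av w=\int_Yw_\zeta\,d\zeta .
\end{equation}
With \eqref{BV} and Young's inequality this gives, for $w\in L^p(\R^3\times Y)^3$ and $1\le p\le\infty$,
\begin{equation}\label{steklov}
\|S_\e w\|_p\le\|w\|_p,\qquad \|j*(S_\e w-\av w)\|_p\le C\e\|w\|_p .
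\end{equation}

\subsection{Bounded Time Intervals}\label{sec:fixed}

\begin{theorem}\label{thm:fixed}
\begin{enumerate}
\item[(a)] Let $\Omega$ be any bounded domain and $1\le p<\infty$. For data in $X^p$ we have $\sup_{t\le T}\|e^\e(t)\|_p\to0$ as $\e\to0$.
\item[(b)] Let $1\le p\le\infty$ and $0<s\le1$. For data in $X^{p,s}$ and every $h\ge0$,
\[
\sup_{t\le T}\|e^\e(t)\|_{L^p(\Omega\setminus\Gamma_h)}\le C_T\big(\e^s+\e^{1/p}\ex^{-h/\e}\big)N_{X^{p,s}}(T).
\]
\item[(c)] Let $p,s$ be as in (b), $\inf\alpha>0$ and $v_0=b=0$. For all small $\e$ there is $u_0$ with $\|u_0\|_{p,s}\le1$ such that
\[
\|e^\e(t)\|_p\ge ct^2\e^{\min\{s,1/p\}},\qquad 0\le t\le c .
\]
If $s>1/p$, then $u_0$ can be taken smooth and independent of $\e$. In particular (a) is false for $p=\infty$.
\end{enumerate}
\end{theorem}

Following \cite{AL}, we split the residual $D^\e w=L^\e E_\e w-E_\e Bw$ as $D_1w+D_2w+D_3w$. With $y=x/\e$,
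\begin{align*}
D_1w(x)&=\int1_\Omega(x+\e z)\,k(y,z)\big(w(x+\e z,y+z)-w(x,y+z)\big)\,dz,\\
D_2w(x)&=-\int1_{\R^3\setminus\Omega}(x+\e z)\,k(y,z)\big(w(x,y+z)-w(x,y)\big)\,dz,\\
D_3w&=J(E_\e w-\av w).
\end{align*}

\begin{lemma}\label{lem:res}
For any bounded domain $\|D^\e w\|_p\le C\|w\|_{X^p}$, and $\|D^\e w\|_p\to0$ if $w\in X^p$ and $p<\infty$. The term $D_2w$ vanishes outside $\Gamma$. For a Lipschitz domain and $1\le p\le\infty$,
\[
\|D_1w\|_p+\|D_3w\|_p\le C\e^s\|w\|_{p,s},\qquad \|D_2w\|_p\le C\e^{1/p}\|w\|_{p,s},
\]
and
\begin{equation}\label{thin}
\|j*f\|_p\le Ch^{1-1/p}\|f\|_p\quad\text{if $f$ vanishes outside }\Gamma_h .
\end{equation}
\end{lemma}

The lemma is proved after the theorem.

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Part (a). The error has zero initial data and satisfies
\begin{equation}\label{erreq}
\rho_\e\ddot e^\e=L^\e e^\e+D^\e u .
\end{equation}
Hence $\|e^\e(t)\|_p\le C_T\int_0^T\|D^\e u(\tau)\|_p\,d\tau$. This tends to zero by Lemma \ref{lem:res} and dominated convergence.

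Part (b). Normalize $N_{X^{p,s}}(T)=1$, so that $\|u(t)\|_{p,s}\le C_T$. The operator $M^\e=\rho_\e^{-1}(K_S^\e-K)$ is uniformly bounded on $L^p$ and enlarges supports by at most $\delta\e$. Define the boundary layer
\[
z^\e(t)=\sum_{n\ge0}\int_0^t\frac{(t-\tau)^{2n+1}}{(2n+1)!}(M^\e)^n\rho_\e^{-1}D_2u(\tau)\,d\tau .
\]
The $n$th term vanishes outside $\Gamma_{(n+1)\ell\e}$ and has norm at most $C_T^{n+1}\e^{1/p}/(2n)!$. Summing these bounds, and using \eqref{thin} term by term, we get
\[
\|z^\e(t)\|_{L^p(\Omega\setminus\Gamma_h)}\le C_T\e^{1/p}\ex^{-h/\e},\qquad \|Jz^\e(t)\|_p\le C_T\e .
\]
The difference $e^\e-z^\e$ solves \eqref{erreq} with the force $D_1u+D_3u+Jz^\e$ in place of $D^\e u$. Its norm is therefore at most $C_T\e^s$.

Part (c). Let $\vartheta=\min\{s,1/p\}$. We have
\[
(A^\e)^nE_\e-E_\e\A^n=\sum_{i<n}(A^\e)^i\rho_\e^{-1}D^\e\A^{n-1-i},
\]
and this operator has norm at most $C^n\e^\vartheta$ from $X^{p,s}$ to $L^p$. The cosine series gives
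\[
\big\|e^\e(t)-\tfrac12t^2\rho_\e^{-1}D^\e u_0\big\|_p\le Ct^4\e^\vartheta\|u_0\|_{p,s}\qquad(t\le1).
\]
So it suffices to find $u_0$ with $\|u_0\|_{p,s}\le C$ and $\|D^\e u_0\|_p\ge c\e^\vartheta$. Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the coordinate vectors.

If $s\le1/p$, let $\phi(y)=\mathbf e_1\cos2\pi y_1$ and $u_0(x,y)=\e^s\phi(x/\e)$. Outside $\Gamma$ we have $D^\e u_0=\e^s(B_S\phi)(x/\e)$. Since $(B_S\phi,\phi)<0$, the lower bound follows.

If $s>1/p$, let $u_0=\mathbf e_1\ex^{2\pi iy_1}$. Then $D_1u_0=0$ and $\|D_3u_0\|_p\le C\e=o(\e^{1/p})$. Moreover
\[
|D_2u_0(x)|\ge c\int_{|z|<\delta,\ x+\e z\notin\Omega}\frac{z_1^2}{|z|^3}(1-\cos2\pi z_1)\,dz .
\]
The integrand is positive almost everywhere. For $x\in\Omega\cap\Gamma_{\delta\e/2}$ the region of integration has measure at least $c$, by (L2). Hence $|D_2u_0|\ge c$ on a set of measure at least $c\e$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:res}]
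Applying (L1) on dyadic shells gives $\int_{\Gamma_h}|j(x-x')|\,dx'\le Ch$. This is \eqref{thin} for $p=\infty$. The case $p=1$ is Young's inequality, and the other cases follow by interpolation.

Put $W(y)=\sup_x|w(x,y)|$ and
\begin{gather*}
m(y)=\sup_{x,x'\in\Omega,\ |x-x'|\le\ell\e}|w(x,y)-w(x',y)|,\\
W^*(y)=W(y)+\int|k(y,z)|\big(W(y+z)+W(y)\big)\,dz,\qquad
\beta=\|W^*(\cdot/\e)\|_{L^p(\Omega\cap\Gamma)}+\|w\|_{L^p(\Gamma\times Y)} .
\end{gather*}
Both $\|m\|_p$ and $\beta$ are at most $C\|w\|_{X^p}$, and both tend to zero if $p<\infty$. In the Lipschitz case $\|m\|_p\le C\e^s\|w\|_{p,s}$ and $\beta\le C\e^{1/p}\|w\|_{p,s}$. By Minkowski's inequality and \eqref{cells}, $\|D_1w\|_p\le C\|m\|_p$ and $\|D_2w\|_p\le\beta$.

Inside $\Omega$ we have $|E_\e w-S_\e w|\le m(x/\e)+1_\Gamma W(x/\e)$. Outside $\Omega$ we have $E_\e w=0$ and $S_\e w=1_\Gamma S_\e(1_\Gamma w)$. So $E_\e w-S_\e w=f_1+f_2$, where $\|f_1\|_p\le C\|m\|_p$, $\|f_2\|_p\le\beta$, and $f_2$ vanishes outside $\Gamma$. Now
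\[
D_3w=j*(S_\e w-\av w)+j*f_1+j*f_2\quad\text{in }\Omega .
\]
The assertions follow from \eqref{steklov} and Young's inequality, with \eqref{thin} used for $f_2$ in the Lipschitz case.
\end{proof}

\subsection{Long Time Intervals}\label{sec:long}

Let $\tilde u^\e$ denote the solution of \eqref{exact} with $S_\e$ in place of $E_\e$ in the data. Our main result is the following.

\begin{theorem}\label{thm:long}
\begin{enumerate}
\item[(a)] For data in $X^{2,1}$ and $0\le t\le\e^{-1/2}$,
\[
\|u^\e(t)-E_\e u(t)\|_{L^2(\Omega)}\le C\e^{1/2}(1+t)N_{X^{2,1}}(t).
\]
\item[(b)] For data in $\Ho$ and all $t\ge0$,
\[
\|\tilde u^\e(t)-S_\e u(t)\|_{L^2(\Omega)}\le C\e^{1/2}(1+t)N_{\Ho}(t).
\]
\item[(c)] For data in $L^2(\Omega\times Y)^3$ with $N_{L^2}(\infty)<\infty$, the left side in (b) tends to zero uniformly on $[0,T_\e]$ whenever $\e^{1/2}T_\e\to0$.
\end{enumerate}
\end{theorem}

The proof rests on two lemmas, which are established at the end of this subsection. For $w$ on $\Omega\times Y$ or on $\Omega$, extended by zero, put
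\[
[w]_\e=\sup_{|h|<\ell\e}\|w(\cdot+h,\cdot)-w\|_{L^2(\R^3\times Y)}+\|w\|_{L^2(\Gamma\times Y)} .
\]
For $f\in H^1(\Omega)$, (L3) gives
\begin{equation}\label{Sf}
\|S_\e f-f\|_2\le[f]_\e\le C\e^{1/2}\|f\|_{H^1(\Omega)} .
\end{equation}

\begin{lemma}\label{lem:P}
There are uniformly bounded self-adjoint operators $P_\e$ on $L^2(\Omega)$ such that
\begin{align}
\|P_\e f-f\|_2&\le C\e^{1/2}\|\nabla f\|_{L^2(\Omega)}&&\text{for }f\in H^1(\Omega),\label{P1}\\
\|gP_\e f-P_\e(gf)\|_2&\le C\e^{1/2}\operatorname{Lip}(g)\|f\|_2&&\text{for }f\in L^2(\Omega)\text{ and Lipschitz }g,\label{P2}\\
[P_\e f]_\e&\le C\e^{1/2}\|f\|_2&&\text{for }f\in L^2(\Omega).\label{P3}
\end{align}
\end{lemma}

We let $P_\e$ act on each component of a two-scale field, in the variable $x$.

\begin{lemma}\label{lem:R}
The operator $R_\e=S_\e P_\e$ satisfies
\[
\|A^\e R_\e w-R_\e\A w\|_{L^2(\Omega)}\le C\e^{1/2}\|w\|_{L^2(\Omega\times Y)} .
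\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:long}]
\emph{Step 1. Reductions.} By \eqref{duh} we may take $b=0$. Write $\Pi=\Pi_\A$ and $\Pi^\e=\Pi_{A^\e}$. If $u_0,v_0\in\N$, then $u_0+tv_0$ solves both \eqref{exact} and \eqref{two}. In this case $e^\e=0$, and (b) follows from \eqref{Sf} and \eqref{stable}. All norms on $\N$ are equivalent, so we may assume from now on that $\Pi u_0=\Pi v_0=0$. Then $\Pi u(t)=0$ and
\begin{equation}\label{bdd}
\|u(t)\|_2\le CN_{L^2}.
\end{equation}

\emph{Step 2. Growth of the gradient.} Differentiating \eqref{two} with respect to $x_i$ gives
\begin{equation}\label{diff}
\partial_i\ddot u=\mathcal M\,\partial_iu+\rho^{-1}\big(\partial_iJ\av u-(\partial_iK)u\big).
\end{equation}
The force is bounded in $L^2$ by \eqref{bdd}, and $\mathcal M$ has no kernel. By \eqref{stable},
\begin{equation}\label{grad}
\|u(t)\|_{\Ho}\le C(1+t)N_{\Ho}.
\end{equation}

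\emph{Step 3. The rigid part of the error.} Let $\Pi w=0$ and $r\in\N$, with $r$ extended by zero. Then $(\av{\rho w},r)=0$ and $\rho_\e S_\e w=S_\e(\rho w)$. By \eqref{shift},
\[
|(\rho_\e S_\e w,r)|=\Big|\int_Y\big((\rho w)_\zeta,\,r(\cdot-\e\zeta)-r\big)\,d\zeta\Big|\le C\|w\|_2[r]_\e\le C\e^{1/2}\|w\|_2\|r\|_2 .
\]
Thus $\|\Pi^\e S_\e w\|_2\le C\e^{1/2}\|w\|_2$. Since $\Pi^\e\tilde u^\e(t)=\Pi^\e S_\e(u_0+tv_0)$, we obtain
\begin{equation}\label{rigid}
\|\Pi^\e(\tilde u^\e-S_\e u)(t)\|_2\le C\e^{1/2}(1+t)N_{L^2}.
\end{equation}

\emph{Step 4. Proof of (b) and (c).} The function $f=\tilde u^\e-R_\e u$ satisfies
\[
\ddot f=A^\e f+(A^\e R_\e-R_\e\A)u .
\]
Its initial data have norm at most $C\e^{1/2}N_{\Ho}$, by \eqref{P1}. The force obeys the same bound at all times, by Lemma \ref{lem:R} and \eqref{bdd}. So \eqref{stable} gives
\[
\|(1-\Pi^\e)f(t)\|_2\le C\e^{1/2}(1+t)N_{\Ho}.
\]
By \eqref{P1} and \eqref{grad}, the same bound holds for $\|R_\e u(t)-S_\e u(t)\|_2$. Together with \eqref{rigid} this proves (b).

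For $L^2$ data, \eqref{stable}, \eqref{bdd} and \eqref{rigid} bound the error by $CN_{L^2}$ when $t\le\e^{-1/2}$. Hence (c) follows from (b) by density. A body force is included by \eqref{duh} and dominated convergence.

\emph{Step 5. Proof of (a).} Normalize $N_{X^{2,1}}=1$. The data of $u^\e$ and $\tilde u^\e$ differ by $O(\e^{1/2})$ in $L^2$, as seen in the proof of Lemma \ref{lem:res}. So $\|u^\e-\tilde u^\e\|_2\le C\e^{1/2}(1+t)$. It remains to prove
\begin{equation}\label{ES}
\|E_\e u(t)-S_\e u(t)\|_{L^2(\Omega)}\le C\e^{1/2}(1+t)+C\e(1+t)^2 .
\end{equation}
Let $\phi(y)=\|u_0(\cdot,y)\|_{C^{0,1}}+\|v_0(\cdot,y)\|_{C^{0,1}}$. By \eqref{G}, at almost every point $(x,y)$,
\[
\rho\ddot u+(K+a)u=Gu+J\av u .
\]
The matrix $\rho^{-1}(K+a)$ is symmetric with eigenvalues in $[c,C]$. By \eqref{G} and \eqref{bdd}, the right side is dominated by a function of $(x,t)$ that is bounded in $L^2(\Omega)$. Solving this ordinary differential equation gives
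\[
|u(x,y,t)|\le C\phi(y)+\psi_0(x,t),\qquad\|\psi_0(t)\|_2\le Ct .
\]
The same argument applied to \eqref{diff}, using this bound and \eqref{grad}, gives
\[
|\nabla_xu(x,y,t)|\le C(1+t)\phi(y)+\psi_1(x,t),\qquad\|\psi_1(t)\|_2\le C(1+t)^2 .
\]
Put $F(x)=\e^{-3}\int_{\Omega\cap H_\e(x)}|u(x',x/\e,t)-u(x,x/\e,t)|\,dx'$. Since $u$ is Lipschitz in $x$ for almost every $y$, (L4) applies. With \eqref{cells} and Young's inequality it yields $\|F\|_2\le C\e(1+t)^2$. Finally, by (L2), for $x\in\Omega$,
\[
|E_\e u-S_\e u|\le F+1_{\Gamma_\e}|E_\e u|\le CF+C1_{\Gamma_\e}\,\e^{-3}\int_{\Omega\cap H_\e(x)}|u(x',x/\e,t)|\,dx' .
\]
By the Cauchy--Schwarz inequality and Fubini's theorem, the last term has $L^2$ norm at most $C\|u(t)\|_{L^2(\Gamma_{2\e}\times Y)}$. This is at most $C\e^{1/2}(1+t)$ by (L3) and \eqref{grad}, and \eqref{ES} follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:R}]
We first show that
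\begin{equation}\label{Sres}
\|(L^\e S_\e-S_\e B)w\|_{L^2(\Omega)}\le C\big([w]_\e+\e^{1/2}\|w\|_2\big).
\end{equation}
For $x\in\Omega$,
\begin{align*}
(K_S^\e S_\e-S_\e B_S)w(x)={}&\int k(x/\e,z)\,S_\e\big(w(\cdot+\e z,\cdot+z)-w(\cdot,\cdot+z)\big)(x)\,dz\\
&-\int1_{\R^3\setminus\Omega}(x+\e z)\,k(x/\e,z)\big(S_\e w(x+\e z)-S_\e w(x)\big)\,dz .
\end{align*}
In the second integral $w$ may be replaced by $1_\Gamma w$. So both terms have norm at most $C[w]_\e$. Next, $|KS_\e w-S_\e(Kw)|\le C\e S_\e|w|$. Lastly, in $\Omega$,
\[
JS_\e w-S_\e J\av w=j*(S_\e w-\av w)-j*(1_{\R^3\setminus\Omega}S_\e w)+(1-S_\e)J\av w .
\]
By \eqref{steklov} and \eqref{Sf} these three terms have norms at most $C\e\|w\|_2$, $C[w]_\e$ and $C\e^{1/2}\|w\|_2$. This proves \eqref{Sres}.

The operator $P_\e$ commutes with $\rho$, $B_S$ and $\av\cdot$. Its commutator with $K$ has norm $O(\e^{1/2})$ by \eqref{P2}. By \eqref{P1} so does $(P_\e-1)J$, and hence so does its adjoint $J(P_\e-1)$. Therefore $\|BP_\e-P_\e B\|\le C\e^{1/2}$. Now write
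\[
\rho_\e(A^\e R_\e-R_\e\A)=(L^\e S_\e-S_\e B)P_\e+S_\e(BP_\e-P_\e B)
\]
and apply \eqref{Sres} and \eqref{P3}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:P}]
Mollifiers of variable radius are classical \cite{Burenkov}, the radius usually shrinking toward the boundary. We take instead
\[
\sigma(x)=\frac{\e}{\e+\min\{d(x),\e^{1/2}\}},\qquad\text{so that}\quad \tfrac12\e^{1/2}\le\sigma\le1 .
\]
For $|h|<\ell\e$ the values of $1/\sigma$ at $x$ and $x+h$ differ by at most $\ell$. Consequently
\begin{equation}\label{slow}
(1+\ell)^{-1}\le\frac{\sigma(x+h)}{\sigma(x)}\le1+\ell,\qquad|\sigma(x+h)-\sigma(x)|\le C\sigma(x)^2,\qquad|h|\le4\ell\sigma(x)^2 .
\end{equation}

\emph{Step 1. An inequality of Hardy type.} Let $\Lambda=\max\{\Lambda_0,1+5\ell\}$ and
\[
\mathcal If(x)=\int_{\Omega\cap H_{\Lambda\sigma(x)}(x)}\frac{f(x')}{|x-x'|^2}\,dx'.
\]
We claim that
\begin{equation}\label{hardy}
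\|\mathcal If\|_{L^2(\Omega)}\le C\e^{1/2}\|f\|_2 .
\end{equation}
On $\{d\ge\e^{1/2}\}$ we have $\sigma\le\e^{1/2}$, and Young's inequality applies. Divide the rest of $\Omega$ into the sets
\[
\Omega_r=\{x\in\Omega:\ d(x)<\e^{1/2},\ r/2<\sigma(x)\le r\},\qquad r=1,\tfrac12,\tfrac14,\dots
\]
On $\Omega_r$ we have $d<2\e/r$ and $d<2r$. So only points $x'$ with $d(x')\le(\Lambda+2)r$ contribute to $\mathcal If$ there. We need two estimates, for $x,x'\in\Omega$:
\begin{equation}\label{schur}
\int_{\Omega\cap H_{\Lambda r}(x)}\frac{d(x')^{-1/2}}{|x-x'|^2}\,dx'\le Cr^{1/2},\qquad
\int_{\Omega_r\cap H_{\Lambda r}(x')}\frac{dx}{|x-x'|^2}\le C\frac\e r\log\Big(2+\frac r{d(x')}\Big).
\end{equation}
By (L1), the integral of $d^{-1/2}$ over the part of $\Omega$ in any ball of radius $R$ is at most $CR^{5/2}$. Summing over dyadic shells about $x$ gives the first estimate. In the second, the region $|x-x'|<d(x')/2$ misses $\Omega_r$ unless $d(x')<4\e/r$, and then it contributes at most $C\e/r$. The remaining region is covered by $C\log(2+r/d(x'))$ dyadic shells. By (L1) each of them contributes at most $C\e/r$.

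The Cauchy--Schwarz inequality with the weight $d^{1/2}$ and \eqref{schur} give
\[
\int_{\Omega_r}|\mathcal If|^2\,dx\le C\e\int_{\Omega\cap\{d\le(\Lambda+2)r\}}\Big(\frac dr\Big)^{1/2}\log\Big(2+\frac rd\Big)|f|^2\,dx' .
\]
At each point the sum of these weights over dyadic $r\ge d/(\Lambda+2)$ is at most $C$. This proves \eqref{hardy}.

Call a kernel on $\Omega\times\Omega$ \emph{small} if its modulus is at most $C\sigma(x)^{-2}1_{|x-x'|<\Lambda\sigma(x)}$. Such a kernel is dominated by a multiple of the kernel of $\mathcal I$. So it and its transpose define operators of norm $O(\e^{1/2})$.

\emph{Step 2. An averaging operator.} For $x\in\Omega$ and $x'\in\R^3$ put
\[
\varphi(x,x')=\min\big\{(\sigma(x)-|x-x'|)_+,\,d(x')\big\},\qquad n(x)=\int\varphi(x,x')\,dx',\qquad q=\varphi/n,
\]
and let $Qf(x)=\int q(x,x')f(x')\,dx'$. By (L2), $n\ge c\sigma^4$. Hence $0\le q\le C\sigma(x)^{-3}1_{|x-x'|<\sigma(x)}$, and $Q1=1$.

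The kernel $\e^{1/2}q$ is small, so $\|Q\|\le C$. The kernel $|x-x'|q$ is small, so $Q$ and $Q^*$ satisfy \eqref{P2}. By (L4) we have $|Qf-f|\le C\mathcal I|\nabla f|$, so $Q$ satisfies \eqref{P1}.

Let $|h|<\ell\e$. If $x,x+h\in\Omega$, then \eqref{slow} shows that replacing $x$ by $x+h$ changes $\varphi$ by $O(\sigma^2)$ and $n$ by $O(\sigma^5)$. Hence $q(x+h,x')-q(x,x')$, restricted to such $x$, is small. On $\Omega\cap\Gamma$ we have $\sigma\ge(1+\ell)^{-1}$, so $1_\Gamma(x)q(x,x')$ is small. If only one of $x,x+h$ lies in $\Omega$, that point lies in $\Gamma$. Thus $Q$ satisfies \eqref{P3}.

As a function of $x'\in\R^3$, the kernel $q$ vanishes outside $\Omega$ and has Lipschitz constant at most $C\sigma(x)^{-4}$. Since $\e\le4\sigma^2$, the kernels $q(x,x'+h)-q(x,x')$ and $1_\Gamma(x')q(x,x')$ are small. Thus $Q^*$ also satisfies \eqref{P3}.

\emph{Step 3. Symmetrization.} Set
\[
P_\e=1-(1-Q)^*(1-Q)=Q+Q^*(1-Q).
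\]
The first expression shows that $P_\e$ is self-adjoint, is uniformly bounded, and satisfies \eqref{P1}. The second gives \eqref{P2} and \eqref{P3}.
\end{proof}

\subsection{Optimality of the Long Time Bound}\label{sec:sharp}

Two mechanisms limit the approximation. A vibration of the body can resonate with particles that are cut by its surface. In addition, microscopic waves travel at a speed of order $\e$, which the two-scale equation neglects.

\begin{theorem}\label{thm:sharp}
Let $\Omega=(0,1)^3$, $\lambda>0$, $0<\gamma<1/2$ and $b=0$.
\begin{enumerate}
\item[(a)] For each $\delta>0$ there are a medium, data in $X^{\infty,1}$ and a number $t_0$, all independent of $\e$, such that
\[
\|e^\e(t)\|_2\ge c\,\e^{1/2}t\qquad\text{for }t_0\le t\le c\,\e^{-1/2}.
\]
\item[(b)] For each sufficiently small $\delta$ there is $\eta>0$ with the following property. Suppose that the medium is invariant under translations along $\mathbf e_3$ and that $|\rho-1|\le\eta$ and $|\alpha-1|\le\eta$. Then there are data in $X^{\infty,1}$ and a number $t_0$, independent of $\e$, such that
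\[
\sup_{t\le T}\|e^\e(t)\|_1\ge c\,\e T^2\qquad\text{for }t_0\le T\le\e^{-1/2}.
\]
\end{enumerate}
\end{theorem}

The medium in (a) has three phases, with short range bonds only inside the particles. Part (b) covers the fiber composites of \cite{AL} with small contrast and any cross section. Taking $t_0$ large allows us to assume in both proofs that $\e$ is small.

\begin{proof}[Proof of Part (a)]
\emph{Step 1. The medium.} Let $U=H_r(0)$ with $2r<\min\{\delta,1\}$, and let $\theta=|U|$. Put $\alpha=c_0/r^2$ for pairs of points in the same integer translate of $U$, and $\alpha=0$ otherwise. Put
\[
\rho=\kappa/2\ \text{ on }U\cap\{y_3>0\},\qquad\rho=R\ \text{ on }U\cap\{y_3<0\},\qquad\rho=m\ \text{ on }Y\setminus U .
\]
We choose $R$, $c_0$, $r$ and $m$, in this order, so that $-1$ is an eigenvalue of $\A$.

After dilation, the operator $K(x)-\rho-B_S$ on $L^2(U)^3$ becomes $Z(x)=K(x)-\rho+c_0Z_0$ on the unit ball, and this does not depend on $r$. Here $Z_0$ is the operator $-K_L$ for the unit ball with $\lambda=1$ and $\gamma=2$. By Proposition \ref{prop:gap} it is nonnegative, with a spectral gap above its kernel of rigid motions. Let $\Pi_0$ be the orthogonal projection onto that kernel.

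A nonzero rigid motion cannot vanish on a half ball. So we can fix $R>\kappa$ such that $\Pi_0(K(x)-\rho)\Pi_0\le-\Pi_0$ for all $x\in\overline\Omega$. Block inversion then shows that $Z(x)$ is invertible for large $c_0$, and that as $c_0\to\infty$
\[
Z(x)^{-1}\longrightarrow\big(\Pi_0(K(x)-\rho)\Pi_0\big)^{-1}\Pi_0\le0
\]
in norm, uniformly in $x$. Let $T_*(x)$ be the symmetric matrix that sends a constant vector to the mean value of its image under $Z(x)^{-1}$. Fix $c_0$ so large that $T_*\le\frac12K^{-1}$, and that the matrix $a$ of \eqref{G} satisfies $a\ge RI$ on $U$.

\emph{Step 2. The eigenfunction.} For small $m$ and a field $g(x)$, the solution of
\begin{equation}\label{cell}
(K-\rho-B_S)w=g
\end{equation}
has mean $\av w=T_mg$, where $T_m=(1-\theta)(K-m)^{-1}+\theta T_*$. We have $T_0\le(1-\theta/2)K^{-1}$. Since $(K-m)^{-1}\ge K^{-1}+mK^{-2}$, there is $C_1$ such that $T_{C_1\theta}\ge(1+\theta)K^{-1}$ for all small $\theta$. For $0\le m\le C_1\theta$ the matrix $T_m=K^{-1}+O(\theta)$ is positive definite.

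By Proposition \ref{prop:gap}, $\sup_v(Jv,v)/(Kv,v)=1$. So the continuous function
\[
m\longmapsto\sup_v\frac{(Jv,v)}{(T_m^{-1}v,v)}
\]
is less than one at $m=0$ and greater than one at $m=C_1\theta$. Choose $m>0$ at which it equals one. As $J$ is compact, there is a real $v$ with $\|v\|_2=1$ and $Jv=T_m^{-1}v$. Let $g=Jv$ and let $w$ solve \eqref{cell}. Then $\av w=v$, and hence $Bw=-\rho w$.

The field $v=T_mJv$ is bounded, so $g$ is Lipschitz. Thus $x\mapsto w(x,\cdot)$ is Lipschitz with values in $L^2(Y)^3$. In the identity $(K+a-\rho)w=Gw+g$ the matrix on the left is uniformly positive definite. By \eqref{G}, $w\in X^{\infty,1}$.

We next check that $g$ does not vanish identically on the square $\Sigma=(\gamma,1-\gamma)^2\times\{0\}$. Since $\|K_Lv\|_2\le C\theta$, there is $v_*\in\N$ with $\|v-v_*\|_2\le C\theta$. Then $\|g-Kv_*\|_\infty=\|J(v-v_*)\|_\infty\le C\theta$. Also $\sup_\Sigma|v_*|\ge c$, because this supremum is a norm on $\N$. These constants do not depend on $\theta$, and we now fix $r$ small. There are then a unit vector $\mathbf n$ and a closed square $\Sigma'\subset\Sigma$ such that $g\cdot\mathbf n\ge c$ near $\Sigma'$.

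\emph{Step 3. Resonance.} Take the two-scale solution $u=\ex^{it}w$. Let $F_\e$ be the union of the half balls $\Omega\cap\e(U+n)$ with $n\in\mathbb Z^3$ and $\e n\in\Sigma'$, and let $\psi=1_{F_\e}\mathbf n$. Then
\[
c\e\le|F_\e|\le C\e,\qquad c\e\le(g,\psi)\le C\e,\qquad K_S^\e\psi=0 .
\]
On $F_\e$ we have $\rho_\e=\kappa/2$. We also have $K=\frac\kappa2I+O(\e)$ there, because $K=\frac\kappa2I$ on $\Sigma$. For $t\le\e^{-1/2}$, Theorem \ref{thm:long}(a) and Lemma \ref{lem:res} give $\|u^\e\|_2\le C$ and
\[
\|Ju^\e-\ex^{it}g\|_\infty\le C\|e^\e\|_2+\|D_3w\|_\infty\le C\e^{1/2}(1+t).
\]
Therefore $\Phi(t)=(\rho_\e u^\e(t),\psi)$ satisfies
\[
\ddot\Phi+\Phi=(g,\psi)\ex^{it}+O\big(\e^{3/2}(1+t)\big),\qquad|\Phi(0)|+|\dot\Phi(0)|\le C\e .
\]
It follows that $\Phi(t)=(g,\psi)\,t\ex^{it}/(2i)+O\big(\e+\e^{3/2}(1+t)^2\big)$. On the other hand $(\rho_\e E_\e u,\psi)=O(\e)$. Hence $|(\rho_\e e^\e(t),\psi)|\ge c\e t$ for $t_0\le t\le c\e^{-1/2}$. Since $\|\psi\|_2\le C\e^{1/2}$, Part (a) follows.
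\end{proof}

\begin{proof}[Proof of Part (b)]
Let $\mathcal V$ be the space of $\phi\in L^2(Y)^3$ with $\phi(y+\tau\mathbf e_3)=\ex^{2\pi i\tau}\phi(y)$ for all $\tau$. Its elements have mean zero. It is invariant under $M(x)=\rho^{-1}(K(x)-B_S)$.

\emph{Step 1. A simple eigenvalue for $\rho=\alpha=1$.} In this case $-B_S$ acts on the Fourier mode $\ex^{i\zeta\cdot y}$ by the matrix
\[
\Theta_\delta(\zeta)=\int_{|z|<\delta}(1-\cos\zeta\cdot z)\frac{z\otimes z}{|z|^3}\,dz=\delta^2\Theta_1(\delta\zeta).
\]
Near zero, $\Theta_1(\xi)=\frac\pi{30}(|\xi|^2I+2\xi\otimes\xi)+O(|\xi|^4)$. Outside any neighborhood of zero $\Theta_1$ is uniformly positive definite. The modes in $\mathcal V$ are $\zeta=2\pi(n_1,n_2,1)$, and all but $\zeta_0=2\pi\mathbf e_3$ have $|\zeta|^2\ge2|\zeta_0|^2$. So for small $\delta<1/2$,
\[
\Theta_\delta(\zeta_0)=\diag(s_1,s_1,s_3),\quad0<s_1<s_3,\qquad\Theta_\delta(\zeta)\ge\tfrac32s_1I\ \text{ for the other modes}.
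\]
Letting $\zeta\to\infty$ shows that $a\ge\frac32s_1I$ as well.

For $x$ near $x_0=(\frac45\gamma,\frac12,\frac9{10}\gamma)$, the set $H_\gamma(x)\setminus\Omega$ consists of two disjoint caps. Write $\int_{\xi_1>\tau}j\,d\xi=\diag(f(\tau),g(\tau),g(\tau))$. Then
\[
K(x)=\kappa I-\diag\big(f(x_1)+g(x_3),\ g(x_1)+g(x_3),\ g(x_1)+f(x_3)\big).
\]
For $\gamma/\sqrt2<\tau<\gamma$ the functions $f,g$ are smooth and $g'<0$. Moreover $f-g$ is positive and strictly decreasing there, since $\xi_1^2>\xi_2^2$ on the cap. Thus near $x_0$ the entry $K_{11}$ is strictly the smallest eigenvalue of $K$, and $\partial_3K_{11}>0$.

The lowest eigenvalue of $M(x)$ on $\mathcal V$ is therefore $\nu(x)^2=K_{11}(x)+s_1$. It is simple and isolated, with eigenfunction $\phi=\mathbf e_1\ex^{2\pi iy_3}$. Define
\[
V(x)=\int_Y\int iz\,\Big(k(y,z)\phi(x,y+z)\cdot\overline{\phi(x,y)}\Big)\,dz\,dy .
\]
Here $V=-\mathbf e_3\int_{|z|<\delta}z_1^2|z|^{-3}z_3\sin(2\pi z_3)\,dz$ is a negative multiple of $\mathbf e_3$. So on a small ball $O$ about $x_0$,
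\begin{equation}\label{open}
\operatorname{Re}(V\cdot\nabla\nu)\le-c,\qquad K+a-\nu^2\rho\ge cI .
\end{equation}

\emph{Step 2. Small contrast.} Changing $\rho$ and $\alpha$ by at most $\eta$ changes $M(x)$ and $\nabla M(x)$ by $O(\eta)$ in operator norm. For small $\eta$, the Riesz projection provides a simple eigenvalue $\nu(x)^2>0$ and an eigenfunction $\phi(x,\cdot)\in\mathcal V$. Both are smooth in $x\in O$ and $C^1$ close to those of Step 1. So \eqref{open} persists. By \eqref{G} and the identity $(K+a-\nu^2\rho)\phi=G\phi$, the function $\phi$ is bounded and is Lipschitz in $x$ uniformly in $y$.

Fix a real nonzero $\chi\in C_c^\infty(O)$. Then
\[
u(x,y,t)=\chi(x)\phi(x,y)\ex^{it\nu(x)}
\]
has mean zero in $y$, solves \eqref{two}, and satisfies $\|u(t)\|_{\infty,1}\le C(1+t)$.

\emph{Step 3. The residual.} Let $t\le\e^{-1/2}$, $w=E_\e u$ and $D=D^\e u$. The functions $w$ and $\dot w$ are uniformly bounded. Since $D_2u=0$, Lemma \ref{lem:res} gives
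\[
\|D\|_\infty+\|D_3u\|_\infty\le C\e(1+t).
\]
For $|z|<\delta$, Taylor's formula and $\e^2t^2\le\e$ give
\[
u(x+\e z,y,t)-u(x,y,t)=i\e t\,(z\cdot\nabla\nu)\,u(x,y,t)+O(\e).
\]
Insert this in $D_1u$. The resulting integrand in $(D_1u,w)$ is Lipschitz in the slow variable and independent of $t$, apart from the factor $\e t$. Averaging it over period cells gives
\[
(D_1u,w)=\mu\e t+O(\e),\qquad\mu=\int\chi^2\,V\cdot\nabla\nu\,dx\ne0 .
\]
Next, $D_3u=Jw$. Let $w'=w(\cdot+\frac\e2\mathbf e_3)$. Then $\|w+w'\|_\infty\le C\e(1+t)$ by the definition of $\mathcal V$, and $\|J(w-w')\|_\infty\le C\e$ by \eqref{BV}. Hence
\[
2|(Jw,w)|\le|(Jw,w+w')|+|(w,J(w-w'))|\le C\e^2(1+t)^2+C\e\le C\e .
\]
We conclude that $(D,w)=\mu\e t+O(\e)$.

\emph{Step 4. The lower bound.} By \eqref{erreq}, the equation $\rho_\e\ddot w=L^\e w-D$, and the symmetry of $L^\e$,
\[
\frac d{dt}\Big((\rho_\e\dot e^\e,w)-(\rho_\e e^\e,\dot w)\Big)=(D,w)+(e^\e,D).
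\]
Let $1\le T\le\e^{-1/2}$ and $\mathcal E=\sup_{t\le T}\|e^\e(t)\|_1$. By \eqref{erreq}, $\|\ddot e^\e\|_1\le C(\mathcal E+\e T)$ on $[0,T]$. Taylor's formula on $[T-1,T]$ gives the same bound for $\|\dot e^\e(T)\|_1$. Integrating the identity over $[0,T]$, we find
\[
\tfrac12|\mu|\e T^2\le C(\mathcal E+\e T)+C\mathcal E\,\e T^2\le C(\mathcal E+\e T).
\]
For $T\ge t_0$ the term $C\e T$ is absorbed on the left, and Part (b) follows.
\end{proof}

\section{Accuracy of the Homogenized Deformation}\label{sec:hom}

The homogenized deformation is $u^H=\av u$. It is shown in \cite{AL} to obey a history dependent evolution law and to give the limit of the volume averages of $u^\e$. The preceding results quantify this limit. In particular, for Lipschitz data the averages converge at the rate $\e$, although the $L^2$ error is in general of order $\e^{1/2}$.

\begin{theorem}
Let $V\subset\Omega$ be a Lipschitz domain. For data in $X^{1,s}$ and $t\le T$,
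\[
\Big|\int_V\big(u^\e-u^H\big)(x,t)\,dx\Big|\le C_T\,\e^sN_{X^{1,s}}(T).
\]
For data in $X^{2,1}$ and $t\le\e^{-1/2}$, the left side is at most $C\e^{1/2}(1+t)N_{X^{2,1}}(t)$. The constants may depend on $V$.
\end{theorem}

\begin{proof}
On each period cell inside $V$, freeze the slow variable at the center. The cells meeting $\partial V$ have total volume $O(\e)$. This gives $|\int_V(E_\e u-\av u)|\le C\e^s\|u\|_{1,s}$. The first bound now follows from Theorem \ref{thm:fixed}(b) with $p=1$ and $h=0$.

For the second, the proof of Theorem \ref{thm:long} gives $\|u^\e-S_\e u\|_{L^2(\Omega)}\le C\e^{1/2}(1+t)N_{X^{2,1}}(t)$. By \eqref{shift} and \eqref{stable},
\[
\Big|\int_V(S_\e u-\av u)\,dx\Big|\le\|u(t)\|_2\sup_{|h|\le\e}\|1_V(\cdot+h)-1_V\|_2\le C\e^{1/2}(1+t)N_{L^2}(t).\qedhere
\]
\end{proof}

\end{document}
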